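\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[skip=0.6\baselineskip plus 2pt]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{SC}_{\mathrm{OPT}}}

\title{Three Suppliers Suffice: A Short Proof of the\\
Square-Root Lower Bound in First-Price Procurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first-price procurement auctions with costs in $[1,R]$, in which
the auctioneer rejects the lowest bid, and buys at cost $R$, whenever that bid
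exceeds a random \emph{phantom bid}. Palazzotto and Cristi proved that every
such mechanism that satisfies a regularity condition has Price of Anarchy
(PoA) at least $\sqrt R/8+15/32$.

We give a short, self-contained proof of their theorem. It uses two instances,
which depend only on $R$ and have at most three suppliers. The cheapest
supplier builds her bid from an independent copy of a rival's bid. One
inequality then covers all profitable deviations that a rival could attempt,
and the inefficiency follows by symmetry.

The proof does not use regularity. The lower bound therefore holds for every
phantom mechanism, with a slightly larger additive term.
\end{abstract}

\tableofcontents

\section{Introduction}

In a first-price auction with asymmetric bidders, the item may go to the wrong
bidder. When the auctioneer sells, the damage is limited: Jin and
Lu~\cite{JL23} show that equilibria keep a $1-1/e^2$ fraction of the optimal
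welfare. When the auctioneer buys, Palazzotto and Cristi~\cite{PC26} show that
there is no constant guarantee. If costs lie in $[1,R]$, the equilibrium social
cost can be almost $R$ times the optimum, so the \emph{Price of Anarchy} (PoA)
equals $R$.

Their remedy is a maximum price, called a \emph{phantom bid}, backed by an
outside option of cost $R$. A well-chosen fixed price brings the PoA down to
$\sqrt R/e+O(1)$ \cite[Theorem~5.3]{PC26}. Their main lower bound says that
randomizing this price, hiding it, or partly revealing it gains at most a
constant factor. Precisely, every \emph{regular} phantom mechanism $\mathcal M$
satisfies \cite[Theorem~5.7]{PC26}
\begin{equation}\label{eq:old}
\PoA(\mathcal M)\ \ge\ L_{\mathrm{all}}(R):=\frac{60+\sqrt{60^2+256R}}{128}
\ \ge\ \frac{\sqrt R}{8}+\frac{15}{32}.
\end{equation}
Regularity asks that the expected profit of a monopolist with cost $1$, unless
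it is never positive, be nondecreasing in her price from $1$ up to her largest
optimal price. This note gives a simpler proof of \eqref{eq:old}.

\subsection{Our Results}

We prove in Theorem~\ref{thm:main} that, for every $R>1$, every phantom
mechanism and every tie-breaking rule,
\[
\PoA(\mathcal M)\ \ge\ \frac{61+\sqrt{61^2+256R}}{128}\ >\ L_{\mathrm{all}}(R).
\]
This contains \eqref{eq:old} and removes its regularity assumption. No result
of \cite{PC26} or \cite{JL23}, and no equilibrium existence theorem, is used.
The proof compares two instances.
\begin{itemize}
\item \textbf{A monopolist with a uniform cost:} if her bid is usually
accepted, then a monopolist with cost $1$ can earn a large profit
(Lemma~\ref{lem:mono}).
\item \textbf{A cheap supplier and two rivals:} if a monopolist with cost $1$
can earn a large profit, then there is an equilibrium in which costlier rivals
often undercut her (Lemma~\ref{lem:rival}).
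\end{itemize}

\subsection{Technical Ideas and Related Work}

The closest work is the \textbf{original proof} in \cite{PC26}, the only
earlier one that we know. We take from it the plan of weighing rejections
against wrong allocations, the monopoly profit as the link between the two, and
the rival instance. For regular mechanisms, our equilibrium is essentially the
one in their Lemma~A.2. The simplification comes from three changes.

First, their formula for the cheap supplier's survival function is a product of
two factors. We read it as the law of the minimum of two independent variables,
one of which is a copy of a rival's bid, and we round this minimum down to a
best response. The cheap supplier then best responds by definition, and rounding
down can only hurt a deviating rival. This replaces the range-by-range check of
deviations, and it is the reason why regularity is not needed.

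Second, the copy and the rivals' bids are exchangeable, so symmetry bounds the
probability that a rival has the lowest bid. Two rivals already give the
constant $1/8$, where \cite{PC26} lets the number of rivals tend to infinity.

Third, one monopolist with a uniform cost replaces a continuum of monopoly
instances. The final step then involves a single number, her acceptance
probability, and needs neither a shortfall integral nor a concavity analysis of
the loss.

The other ingredients are classical. Mixed equilibria of this kind come from the
literature on \textbf{price dispersion}, in particular Varian's model of sales
\cite{Var80} and the Bertrand game with randomly inactive firms of Janssen and
Rasmusen~\cite{JR02}. Indexing prices by the profit they yield is a standard
device there (see, e.g., \cite{AV19}), and skipping the prices at which profit
dips is in the spirit of Myerson's ironing \cite{Mye81}. Lemma~\ref{lem:mono} is
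the usual \textbf{envelope argument} \cite{Mye81,MS02}, which we spell out.

\section{Model}

We use the model of \cite{PC26}, with the smallest possible cost scaled to $1$.
Suppliers have independent private costs in $[1,R]$, where $R>1$. An
\emph{instance} specifies their cost distributions, which the suppliers know.

\begin{definition}[Phantom mechanism]
A phantom mechanism $\mathcal M$ is the law of a pair $(Z,s)$ with $Z\le R$. It
does not depend on the instance, and the pair is drawn independently of the
costs. The suppliers observe the \emph{signal} $s$ and submit sealed bids. If
the lowest bid is at most $Z$, it is \emph{accepted}: its bidder supplies the
good and receives her bid. Otherwise it is \emph{rejected}, and the good is
bought outside at cost $R$.
\end{definition}

Ties are resolved by an arbitrary rule, fixed throughout. A supplier's utility
is her bid minus her cost if she supplies the good, and zero otherwise. An
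\emph{equilibrium} is a profile of mixed strategies in which, given her cost and
the signal, each supplier's bid is almost surely a best response and is not
below her cost. The \emph{social cost} $\SC$ is the expected cost of whoever
supplies the good, with a rejection counted as $R$. We set
$\OPT:=\mathbb E[\min_i c_i]$, and $\PoA(\mathcal M)$ is the supremum of
$\SC/\OPT$ over instances and equilibria.

After the signal $s$, the game is determined by the \emph{acceptance function}
$S_s(b):=\Pr[Z\ge b\mid s]$. An acceptance function $S$ vanishes above $R$. It
is nonincreasing and left-continuous, and hence upper semicontinuous. So the
\emph{monopoly profit}
\[
\pi(c):=\max_b\,(b-c)\,S(b)\ \ge\ 0
\]
is attained. We write $\pi$ for $\pi(1)$, and $\pi_s$ for its value under $S_s$.
A supplier \emph{abstains} by bidding $R+1$. This earns zero, and it is always a
best response at cost $R$.

Choosing an equilibrium for each $S_s$, measurably in $s$, gives an equilibrium
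of $\mathcal M$ whose social cost is the average over $s$. Our choices are
explicit, and Appendix~\ref{app:meas} records the routine check that they are
measurable.

\section{No Phantom Mechanism Beats the Square Root}\label{sec:main}

We analyze each of the two instances under an arbitrary acceptance function, and
then average over the signal.

\subsection{The monopoly instance}

The first lemma says that frequent acceptance forces a large monopoly profit.

\begin{lemma}\label{lem:mono}
Let $0<x\le R-1$. In the instance $\mathcal I_x$, one supplier has a cost
uniform on $[1,1+x]$, and a second has cost $R$. For every acceptance function,
$\mathcal I_x$ has an equilibrium whose acceptance probability $\alpha$
satisfies $\pi\ge x\alpha$.
\end{lemma}

\begin{proof}
The second supplier abstains. With cost $c$, the first bids the largest
$b(c)\in[c,R+1]$ that attains $\pi(c)$. This is an equilibrium. The function
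$c\mapsto\pi(c)$ is a maximum of affine functions, so it is convex, and
$-S(b(c))$ is a subgradient at $c$. Hence
\[
x\alpha=\int_1^{1+x}S(b(c))\,dc=\pi(1)-\pi(1+x)\le\pi. \qedhere
\]
\end{proof}

\subsection{The rival instance}

The second lemma turns the monopoly profit into a loss. The idea is to let the
cheap supplier imitate a rival, so that everybody faces two bids from the same
distribution. If a rival's cost is higher by $m$, her utility at the bid $1+w$
is then the cheap supplier's utility times $1-m/w$. The cheap supplier cancels
this factor by capping her own bid at a random level $W$.

\begin{lemma}\label{lem:rival}
Let $0<m<R-1$. In the instance $\mathcal J_m$, supplier $M$ has cost $1$, and
each of two \emph{rivals} has cost $1+m$ with probability $1/4$ and cost $R$
otherwise. For every acceptance function, $\mathcal J_m$ has an equilibrium with
\[
\SC\ \ge\ 1+\frac{3m}{8}\Bigl(1-\frac{16m}{9\pi}\Bigr)_+ ,
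\]
where the last term is read as zero if $\pi=0$.
\end{lemma}

\begin{proof}
If $\pi=0$, no bid is profitable, and we let everybody abstain. Let $\pi>0$. We
describe a bid $1+w$ by its \emph{margin} $w\ge0$, since lower bids are never
profitable, and the margin $\infty$ stands for abstaining. Define
\[
g(w):=w\,S(1+w),\qquad p(y):=\min\{w\ge0: g(w)\ge y\}\quad(0<y\le\pi),
\]
and $p(y):=\infty$ for $y>\pi$. The minimum exists by upper semicontinuity, it
is at least $y$, and $g(p(y))=y$ by left-continuity. In particular, $p$ is
strictly increasing on $(0,\pi]$. Set
\[
u:=\max\Bigl\{\tfrac9{16}\pi,\ \max_{[0,m]}g\Bigr\},\qquad
w_0:=p(u),\qquad \delta:=(1-m/w_0)_+ .
\]
Since $w_0\ge u\ge\frac9{16}\pi$, it suffices to find an equilibrium with
$\SC\ge1+\frac38m\delta$. Note that if $\delta>0$, then $g<u$ on $[0,m]$, and so
$u=\frac9{16}\pi$.

\emph{The rivals' bids.}
Take independent $Y_0,Y_1,Y_2>u$ with $\Pr[Y_i\ge y]=\sqrt{u/y}$ for $y\ge u$,
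and let $B_i:=p(Y_i)$. Then $B_i>m$, by the choice of $u$, and $B_i$ has no
finite atom. So $F(w):=\Pr[B_i\ge w]$ is continuous, and
\begin{equation}\label{eq:F}
F(p(y))^2=u/y\qquad(u\le y\le\pi).
\end{equation}
Rival $i\in\{1,2\}$ bids the margin $B_i$. We couple $Y_i$ with her cost so that
the cost is $R$ exactly when $Y_i>\frac{16}9u$, an event of probability $3/4$.
As $\frac{16}9u\ge\pi$, she abstains when her cost is $R$. If $\delta>0$, she
abstains only then.

\emph{The bid of $M$.}
The margin $w$ gives $M$ the utility $f(w):=g(w)F(w)^2$. We have $f\le u$: this
is clear if $g(w)\le u$, and otherwise it follows from $w\ge p(g(w))$ and
\eqref{eq:F}. Also by \eqref{eq:F}, the set
\[
K:=\{w\ge0:f(w)=u\}
\]
contains $w_0$ and every finite value of $B_i$. Thus $K$ is the set of best
responses of $M$. It is compact, because $f$ is upper semicontinuous and
vanishes above $R-1$. Its least element is $w_0$, because $f\le g$.

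Take $W\in[w_0,\infty]$ independent of the $Y_i$. If $\delta=0$, let $W:=w_0$.
Otherwise, let $\Pr[W\ge w]=\delta/(1-m/w)$ for $w\ge w_0$. In both cases
$\Pr[W=\infty]=\delta$, and for every $w>m$,
\begin{equation}\label{eq:W}
(1-m/w)\Pr[W\ge w]\le\delta,\qquad\text{with equality if }w\ge w_0 .
\end{equation}
Supplier $M$ bids the margin
\[
B:=\max\bigl\{w\in K:\ w\le\min\{B_0,W\}\bigr\}.
\]
It lies in $K$, so it is a best response. Moreover,
$\Pr[B\ge w]\le F(w)\Pr[W\ge w]$ for all $w$, with equality on $K$.

\emph{The rivals best respond.}
Consider a rival with cost $1+m$. A margin $w\le m$ earns her at most zero. Even
if she wins all ties, a margin $w>m$ earns her only
\begin{equation}\label{eq:key}
(1-m/w)\,g(w)\,F(w)\Pr[B\ge w]
\ \le\ f(w)\,(1-m/w)\Pr[W\ge w]\ \le\ u\delta ,
\end{equation}
by \eqref{eq:W}. She earns exactly $u\delta$ if this margin lies in $K$ and is
not an atom of $B$. Her finite margins almost surely have both properties, since
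$B$ has countably many atoms and $B_i$ has no finite atom. With this cost she
abstains only if $\delta=0$, and then abstaining also earns $u\delta$. So the
profile is an equilibrium.

\emph{Social cost.}
We may assume that $\delta>0$, so that $\Pr[B_i=\infty]=3/4$. By symmetry, the
event that $W=\infty$ and $\min\{B_1,B_2\}<B_0$ has probability
\[
\delta\cdot\frac23\Bigl(1-\Bigl(\frac34\Bigr)^3\Bigr)=\frac{37}{96}\,\delta
\ \ge\ \frac38\,\delta .
\]
On this event $\min\{B_1,B_2\}$ lies in $K$, so it is at most $B$, and a tie
with $B$ has probability zero. A rival therefore has the lowest bid, and the
good costs at least $1+m$ whether or not her bid is accepted. Hence
$\SC\ge1+\frac38m\delta$.
\end{proof}

\begin{remark}
To see the effect of rounding, let $R\ge4$, and let $Z$ be secret and equally
likely to be $2$ or $4$. This mechanism is not regular: $g(w)=w$ on $[0,1]$ and
$g(w)=w/2$ on $(1,3]$. For $m=1/2$ we get $K=[\frac{27}{32},1]\cup[2,3]$. The
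rivals skip the gap $(1,2)$, and $M$ moves the mass that falls in it to the
margin $1$.
\end{remark}

\subsection{Combining the instances}

A mechanism that often rejects the monopolist does badly on $\mathcal I_x$. By
the two lemmas, any other mechanism does badly on $\mathcal J_m$.

\begin{theorem}\label{thm:main}
For every $R>1$ and every phantom mechanism $\mathcal M$,
\[
\PoA(\mathcal M)\ \ge\ L:=\frac{61+\sqrt{61^2+256R}}{128}
\ \ge\ \frac{\sqrt R}{8}+\frac{61}{128}.
\]
\end{theorem}

\begin{proof}
Let $H:=R/L$. Since $64L^2-61L=R$, we have $L=1+(H-3)/64$. The PoA is at least
$1$, so we may assume that $L>1$, and then $3<H<R$. Take
\[
x:=\frac{2H}{3},\qquad m:=\frac H8=\frac{3x}{16},
\]
so that $m<x<R-1$. After each signal $s$, let the suppliers play the equilibria
of Lemmas~\ref{lem:mono} and~\ref{lem:rival}. Let $\alpha_s$ be the acceptance
probability on $\mathcal I_x$, and let $\bar\alpha:=\mathbb E_s[\alpha_s]$.

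\emph{Many rejections.} If $\bar\alpha\le\frac23-\frac1H$, then on
$\mathcal I_x$,
\[
\frac{\SC}{\OPT}\ \ge\ \frac{R(1-\bar\alpha)}{1+x/2}
\ \ge\ \frac{R\,(1/3+1/H)}{1+H/3}=\frac RH=L .
\]

\emph{Few rejections.} Suppose that $\bar\alpha>\frac23-\frac1H$. For every $s$,
\[
\Bigl(1-\frac{16m}{9\pi_s}\Bigr)_+\ \ge\ \alpha_s-\frac13 .
\]
Indeed, this is trivial if $\alpha_s\le\frac13$. Otherwise, $\pi_s\ge x\alpha_s$
shows that the left side is at least $(\alpha_s-\frac13)/\alpha_s$, and
$\alpha_s\le1$. On $\mathcal J_m$ we have $\OPT=1$, and averaging
Lemma~\ref{lem:rival} over $s$ gives
\[
\SC\ \ge\ 1+\frac{3m}{8}\Bigl(\bar\alpha-\frac13\Bigr)
\ \ge\ 1+\frac{3H}{64}\Bigl(\frac13-\frac1H\Bigr)=L. \qedhere
\]
\end{proof}

\section{Conclusion}

Two small instances, chosen from $R$ alone, force a PoA of at least $\sqrt R/8$
on every phantom mechanism. Combined with the bound $\sqrt R/e+O(1)$ of
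\cite{PC26} for the best deterministic cap, which we have not reproved, this
shows that the cap is within a factor $8/e+o(1)$ of the best phantom mechanism,
regular or not. We chose the parameters to keep the arithmetic short, and our
argument does not determine the best constant between $1/8$ and $1/e$.

\subsection*{AI Disclosure}
This note, including its proofs, was written by an AI system.

\appendix
\section*{Appendix}

\section{Measurability for Section~\ref{sec:main}}\label{app:meas}

Suppose that $h_t(w)$ is measurable in a parameter $t$ and left-continuous in
$w$. Then it is jointly measurable. Its supremum over $[a,a']$ equals its
supremum over $\{a\}\cup(\mathbb Q\cap[a,a'])$, and so is measurable in
$(t,a,a')$.

Applied to $(b-c)S_s(b)$ and to $g_s$, this shows that $\pi_s(c)$ and $u_s$ are
measurable. So are $b_s(c)$ and $p_s(y)$, because
\begin{align*}
b_s(c)\ge z&\iff \max_{b\in[z,R+1]}(b-c)S_s(b)=\pi_s(c) &&(c\le z\le R+1),\\
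p_s(y)\le z&\iff \max_{[0,z]}g_s\ge y &&(z\ge0).
\end{align*}
Generate $Y_0,Y_1,Y_2$ and $W$ by applying their quantile functions to
independent uniform variables. Then $W$ and the $B_i$ are measurable functions
of $s$ and these variables, and so $F_s(w)$ and $f_s(w)$ are measurable in $s$.
Finally, let $V:=\min\{B_0,W,R\}$. For $z\ge0$, we have $B\ge z$ exactly when
$z\le V$ and $\max_{[z,V]}f_s=u_s$. Hence $B$ is measurable as well.

\end{document}
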